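# Model Checking Higher-Order Nested Pushdown Trees with Direction-Guided Stacks

Claude

*Autonomous unpublished manuscript*

**Abstract.** A nested pushdown tree of order $n$ is the tree of runs of an order-$n$ pushdown system, with an extra edge from each call to each of its matching returns. Kartzow proved that first-order model checking on these structures is decidable for $n\le 2$, and the higher orders remained open. We show that the problem is decidable for every $n$. It stays decidable with reachability, quantification over chains, indistinguishability relations for observers who see the stack operations, and collapse on links of order below $n$. We also show that, for each $n\ge2$, first-order model checking is Tower-complete, and that it becomes undecidable if links of order $n$ are allowed.

The proof uses direction-guided stacks, introduced by Maubert, Murano and Serre for games with imperfect information. We lay out every run in one fixed tree, so that matching calls and returns become neighbours and the relevant part of the stack depends only on the directions leading to a node. Any number of runs can then share a single stack, of order $n-1$.

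## 1. Introduction

Many specifications of recursive programs compare the situation in which a procedure is called with the one in which it returns. Pre- and postconditions are the basic example. Monadic second-order logic (MSO) on the tree of runs of a pushdown system cannot express them, because it cannot match calls with returns. Alur, Chaudhuri and Madhusudan therefore added the matching to the tree, in the form of *jump edges* [ACM06]. On the resulting *nested pushdown trees* the $\mu$-calculus is decidable, but MSO is not.

Programs with higher-order functions are modelled by higher-order and collapsible pushdown systems [HMOS08]. Kartzow defined nested pushdown trees of every order $n$ by matching the pushes and pops of order $n$, and studied their first-order theories [Kar11, Kar13]. At order 1 he obtained an elementary algorithm, and decidability with reachability. At order 2 he proved decidability without reachability, through an analysis of Ehrenfeucht–Fraïssé games. He also interpreted the trees of order $n$ in collapsible pushdown graphs of order $n+1$. This gives no further algorithm, since first-order logic is undecidable on those graphs from order 3 on [Bro14]. To our knowledge, decidability has remained open for every $n\ge 3$, and so have the complexity and the case of reachability for $n=2$.

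We settle these questions. Model checking is decidable at every order, even for *chain logic*, which quantifies over sets of nodes lying on a common branch. The systems may use collapse, provided that no link has the top order $n$. For every $n\geq 2$ the problem is Tower-complete, already for plain first-order logic. The restriction on links is necessary: without it, there is a fixed tree of order 2 whose first-order theory is undecidable.

A formula with several variables speaks about several runs, and an automaton that follows them in parallel seems to need one stack for each. Maubert, Murano and Serre met a similar obstacle with the copies of an alternating pushdown tree automaton [MMS20]. They made the stack *direction-guided*: the direction taken in the input tree dictates the stack operation. All copies at a node then hold the same stack, so that complementation and projection only affect the finite control.

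In [MMS20] the input tree is the unfolding of the system, and a run is a branch. We cannot use that tree, as MSO on it does not see jump edges. We keep the stack operations as directions but attach each return to the point just before its call. A return restores the topmost $(n-1)$-stack to its value at that point, so the return direction acts as the identity. The topmost $(n-1)$-stack is thus still guided by the directions. Jump edges become ordinary edges, and runs become labelled sets of nodes, over which guided automata can quantify.

### Related work

The closest results are those of Kartzow described above. Direction-guided automata refine the semi-alternating automata of [ALM+13]. Attaching returns to calls is the classical representation of nested words as trees [AM04]. Coding the elements of a structure by sets of nodes in a tree with a decidable monadic theory is the method of set interpretations of Colcombet and Löding [CL07], which Penelle applied to higher-order stack trees [Pen15]. The new step is to choose the representation so that the stacks of all runs agree on a single such tree.

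Comparing runs of a pushdown system step by step is undecidable without some synchronisation of their stacks [PT18]. Decidable logics for synchronised runs are studied in [BZCV23, KWZ26]. These works concern order 1, where it is enough to synchronise the positions of calls and returns. We synchronise the operations themselves, so the results are incomparable.

Our lower bound compares nested sets by a recursive formula, as in [FG04, DGKS07]. Our undecidability proof borrows from [Bro14] the idea of identifying a stack letter by the target of its link.

### Plan

Section 2 defines the structures and the logic, and states the main result (Theorem 2.5). Section 3 introduces the guided tree and places runs in it. Section 4 translates chain logic to MSO on that tree, which proves the main result. The matching lower bound is in Section 5 (Theorem 5.1), and the undecidable extensions are in Section 6 (Theorem 6.1).

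## 2. Chain logic on nested pushdown trees

### Preliminaries

The empty word is $\varepsilon$, and $\le$ is the prefix order. Tower is the class of problems solvable in time bounded by a tower of exponentials whose height is an elementary function of the input size. Hardness refers to elementary reductions [Sch16].

### 2.1. Collapsible pushdown systems

Let $\Gamma$ be a finite alphabet, let $\bot\notin\Gamma$, and put $\Gamma_\bot=\Gamma\cup\{\bot\}$. A *0-stack* is a letter of $\Gamma_\bot$, possibly carrying a *link* $(\ell,h)$, where $\ell\ge2$ is the *order* of the link and $h\ge1$. For $k\geq1$, a *$k$-stack* is a nonempty finite sequence of $(k-1)$-stacks, the last of which is topmost. We let $\bot_0=\bot$ and $\bot_{k+1}=[\bot_k]$. The topmost letter of a stack $s$, without its link, is $\mathrm{top}(s)$.

**Definition 2.1.** The set $\mathrm{Op}_n$ consists of the identity and the following partial operations on $n$-stacks, where $a\in\Gamma$:

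- $\mathrm{push}^a$ appends $a$ to the topmost 1-stack;
- $\mathrm{push}^{a,\ell}$, for $2\le \ell\le n$, appends $a$ with the link $(\ell,h-1)$, provided that the topmost $\ell$-stack has length $h\ge2$;
- $\mathrm{push}_k$, for $2\le k\le n$, appends to the topmost $k$-stack a copy of its last element;
- $\mathrm{pop}_k$, for $1\le k\le n$, removes the last element of the topmost $k$-stack, provided that it is not the only one;
- $\mathrm{collapse}$ keeps only the first $h$ elements of the topmost $\ell$-stack, provided that the topmost letter has a link $(\ell,h)$.

**Definition 2.2.** A *system of order $n$* is a tuple $\mathcal P=(Q,\Gamma,\Delta,q_0)$, where $Q$ is a finite set of states, $q_0\in Q$, and $\Delta\subseteq Q\times\Gamma_\bot\times Q\times\mathrm{Op}_n$. It has *local links* if it uses no operation $\mathrm{push}^{a,n}$. It is *link-free* if it uses neither $\mathrm{collapse}$ nor any $\mathrm{push}^{a,\ell}$.

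A transition $\delta=(q,a,q',d)$ leads from $(q,s)$ to $(q',d(s))$ if $\mathrm{top}(s)=a$ and $d(s)$ is defined. We write $\mathrm{op}(\delta)=d$. A *run* is a finite or infinite sequence of transitions that can be applied in turn from $(q_0,\bot_n)$. The *state* and the *stack* of a finite run are those in which it ends. Its *width* is the number of $(n-1)$-stacks in its stack.

The *calls* are $\mathrm{push}_n$ if $n\ge2$, and the operations $\mathrm{push}^a$ if $n=1$. The *return* is $r=\mathrm{pop}_n$. All other operations are *internal*. We use the same terms for transitions.

### 2.2. Nested pushdown trees

**Definition 2.3.** The *nested tree* $\mathcal N(\mathcal P)$ has the finite runs of $\mathcal P$ as its nodes, and the following relations:

- $\rho\to_\delta\rho'$ if $\rho'=\rho\delta$;
- $\rho\curvearrowright\rho'$ if $\rho'=\rho\,\delta\,\sigma\,\delta'$ for a call $\delta$, a word $\sigma\in\Delta^*$ and a return $\delta'$, the runs $\rho$ and $\rho'$ have the same width, and every run strictly between them has greater width.

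For link-free systems these are the nested pushdown trees of [Kar13]. A node is the target of at most one jump edge, whose source must be its longest proper prefix of the same width.

An *observation* is a relation $E\subseteq\Delta\times\Delta$ that only relates transitions with the same operation. We write $\delta_1\dots\delta_m\approx_E\delta'_1\dots\delta'_{m'}$ if $m=m'$ and $(\delta_i,\delta_i')\in E$ for all $i$. When $E$ is an equivalence, this is indistinguishability for an observer who has perfect recall and sees the stack operations.

### 2.3. Syntax and semantics

A *chain* is a finite or infinite set of nodes that is totally ordered by $\le$ [Tho87].

**Definition 2.4.** The formulas of *chain logic* (CL) are given by
$$\varphi::= x=y\mid x\to_\delta y\mid x\curvearrowright y\mid x\le y\mid x\approx_E y\mid x\in Y\mid\neg\varphi\mid\varphi\vee\varphi\mid\exists x\,\varphi\mid\exists Y\varphi,$$
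where $\delta\in\Delta$ and $E$ is an observation. Variables $x,y$ range over nodes, and variables $Y$ range over chains. *First-order logic* (FO) is the fragment that uses only the first three atoms and no chain variable.

Branches are maximal chains. Thus CL can quantify over branches, with any alternation, and state any MSO property of the nested word along each of them. This covers CaRet [AEM04] and visibly pushdown specifications [AM04]. It can also express knowledge. For instance,
$$\forall x\,\forall y\,\big(x\curvearrowright y\ \Rightarrow\ \exists x'\,\exists y'\,(x'\curvearrowright y'\wedge y\approx_E y'\wedge\neg\,\mathit{secret}(x'))\big)$$
says that, when a procedure returns, the observer never knows that the property $\mathit{secret}$ held at its call.

The *model-checking problem* asks, given $\mathcal P$ and a sentence $\varphi$, whether $\mathcal N(\mathcal P)\models\varphi$.

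**Theorem 2.5.** *Model checking CL is decidable for systems of arbitrary order with local links. For each order, the problem is in Tower.*

The proof is given in Section 4. We first build the tree on which it takes place.

## 3. A direction-guided layout of runs

Throughout Sections 3 and 4, $\mathcal P$ is a system of order $n$ with local links. The set $D$ of *directions* consists of $r$ and the operations that occur in $\Delta$.

### 3.1. The frame tree

A *frame* is an $(n-1)$-stack whose links all have order below $n$. Each direction $d$ acts on frames by a partial map $f\mapsto f\cdot d$:

- if $d$ is internal, then $f\cdot d=d(f)$;
- if $d$ is a call, then $f\cdot d=f$ when $n\ge2$, and $f\cdot\mathrm{push}^a=a$ when $n=1$;
- $f\cdot r=f$.

Since links are local, the stack of a run is a sequence $s=[f_0,\dots,f_k]$ of frames, and Definition 2.1 gives
$$
d(s)=\begin{cases}
[f_0,\dots,f_{k-1},\,f_k\cdot d]&\text{if $d$ is internal and $f_k\cdot d$ is defined,}\\
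[f_0,\dots,f_k,\,f_k\cdot d]&\text{if $d$ is a call,}\\
[f_0,\dots,f_{k-1}]&\text{if $d=r$ and $k\ge1$.}
\end{cases}\tag{1}
$$
In all other cases $d(s)$ is undefined.

For $v\in D^*$ we define $\mathrm{fr}(v)$ by $\mathrm{fr}(\varepsilon)=\bot_{n-1}$ and $\mathrm{fr}(vd)=\mathrm{fr}(v)\cdot d$. If it is undefined at a node, it is undefined at all descendants of that node.

**Definition 3.1.** The *frame tree* $\mathcal F$ is the complete tree $D^*$, with its prefix order, its successor functions $v\mapsto vd$, and for each $a\in\Gamma_\bot$ the predicate
$$T_a=\{v\mid \mathrm{fr}(v)\text{ is defined and }\mathrm{top}(\mathrm{fr}(v))=a\}.$$

### 3.2. Direction-guided automata

We use two known results.

**Theorem 3.2** ([Rab69]). *Given an MSO formula $\psi$ over the complete tree $D^*$, with free set variables, one can build a nondeterministic parity tree automaton that accepts exactly the valuations satisfying $\psi$. The time needed is bounded by a tower of exponentials of height $O(|\psi|+|D|)$.*

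**Theorem 3.3** ([HMOS08, BCH+21]). *Consider a parity game on the configuration graph of a collapsible pushdown system of order $m\geq1$, where the state determines the owner and the colour of a configuration. The winner from the initial configuration can be computed, in $m$-fold exponential time.*

The next proposition is a form of the decidability of MSO on higher-order trees [Ong06, HMOS08]. We derive it with a guided stack, in the manner of [MMS20].

**Proposition 3.4.** *Given $\mathcal P$ and an MSO sentence $\psi$, one can decide whether $\mathcal F\models\psi$. For each $n$, this problem is in Tower.*

*Proof.* Treat the predicates $T_a$ as free set variables, and let $\mathcal A$ be the automaton given by Theorem 3.2. Equip $\mathcal A$ with a stack of order $n-1$, initially $\bot_{n-1}$, to which it applies $f\mapsto f\cdot d$ whenever it moves in direction $d$. This stack is direction-guided. At node $v$ it holds $\mathrm{fr}(v)$, whatever the automaton has guessed, so the label of $v$ can be read on the stack.

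We solve the acceptance game, taking care of undefined operations. A position consists of a state $p$ of $\mathcal A$ and a frame $f$. Eve chooses a transition from $p$ on the label $\mathrm{top}(f)$, and loses if there is none. Adam chooses a direction $d$, which fixes the next state. Eve then declares whether $f\cdot d$ is defined.

- If she declares it defined, she must apply the operation or resign.
- If she declares it undefined, Adam wins at once if he can apply it. Otherwise the game goes on without the stack, and $\mathcal A$ reads the empty label from then on.

Infinite plays are decided by the parity condition of $\mathcal A$. A false declaration loses, and a true one cannot be refuted. Hence Eve wins if and only if $\mathcal A$ accepts the labelling of $\mathcal F$, that is, if and only if $\mathcal F\models\psi$.

For $n=1$ the game is finite. For $n\geq2$ it is played on a collapsible pushdown system of order $n-1$, of size polynomial in those of $\mathcal A$ and $\mathcal P$, and Theorem 3.3 applies. ∎

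### 3.3. Addresses

We now assign a node of $\mathcal F$ to every finite run.

**Definition 3.5.** For $v\in D^*$ and $d\in D$, let
$$\mathrm{next}(v,d)=\begin{cases}vd&\text{if }d\ne r,\\ ur&\text{if $d=r$ and $v=ucw$, where $c$ is a call and $w$ contains no call.}\end{cases}$$
If $v$ contains no call, $\mathrm{next}(v,r)$ is undefined. The *address* of a finite run is given by $\mathrm{ad}(\varepsilon)=\varepsilon$ and $\mathrm{ad}(\rho\delta)=\mathrm{next}(\mathrm{ad}(\rho),\mathrm{op}(\delta))$.

**Example 3.6.** Let $n=2$, and write $A,B,c,p$ for $\mathrm{push}^a,\mathrm{push}^b,\mathrm{push}_2,\mathrm{pop}_1$. A run that performs $AcpBrB$ visits the following addresses.

| operation | $A$ | $c$ | $p$ | $B$ | $r$ | $B$ |
|---|---|---|---|---|---|---|
| address | $A$ | $Ac$ | $Acp$ | $AcpB$ | $Ar$ | $ArB$ |
| frame at the address | $\bot a$ | $\bot a$ | $\bot$ | $\bot b$ | $\bot a$ | $\bot ab$ |

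An address forgets the bodies of completed calls, but it still determines the stack.

**Lemma 3.7.** *Every finite run $\rho$ has an address. Write $\mathrm{ad}(\rho)=w_0c_1w_1\cdots c_kw_k$, where the $c_i$ are calls and the $w_i$ contain no call, and let $u_i=w_0c_1w_1\cdots c_iw_i$. Then:*

1. *the frames $\mathrm{fr}(u_i)$ are defined, and the stack of $\rho$ is $[\mathrm{fr}(u_0),\dots,\mathrm{fr}(u_k)]$;*
2. *for $0\le i\le k$, the longest prefix of $\rho$ of width $i+1$ has address $u_i$.*

*Proof.* We use induction on $\rho$. The claim holds for the empty run, with $k=0$. Assume it for $\rho$, let $\rho\delta$ be a run, and put $d=\mathrm{op}(\delta)$.

**$d$ is internal.** The new address is $u_kd$, and the new list of words is $u_0,\dots,u_{k-1},u_kd$.

**$d$ is a call.** The new address is $u_kd$, and the new list is $u_0,\dots,u_k,u_kd$.

**$d=r$.** Since $\delta$ is applicable, $k\ge1$. The new address is therefore defined and equals $u_{k-1}r$. The new list is $u_0,\dots,u_{k-2},u_{k-1}r$.

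In each case item 1 follows from (1), because $\mathrm{fr}(u_kd)=\mathrm{fr}(u_k)\cdot d$ and $\mathrm{fr}(u_{k-1}r)=\mathrm{fr}(u_{k-1})$. For item 2, the last word of the new list is the address of $\rho\delta$, which is its own longest prefix of that width. For every smaller width, both the longest prefix and the word in the list are unchanged. ∎

Order $D$ so that $r$ is its greatest element. Let $\prec$ be the lexicographic order on $D^*$, in which a word precedes its proper extensions.

**Lemma 3.8.** *Let $\rho$ and $\rho'$ be finite runs, and let $v=\mathrm{ad}(\rho)$.*

1. *If $\rho<\rho'$, then $v\prec\mathrm{ad}(\rho')$.*
2. *For $\delta=(q,a,q',d)\in\Delta$, the word $\rho\delta$ is a run if and only if $\rho$ has state $q$, $v\in T_a$, and both $\mathrm{next}(v,d)$ and its frame are defined.*
3. *$\rho\curvearrowright\rho'$ if and only if $\rho\le\rho'$ and $\mathrm{ad}(\rho')=vr$.*

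*Proof.* 1. We have $u\prec ud$ for all $u$ and $d$, and $ucw\prec ur$ for every call $c$. So each transition increases the address.

2\. We use the notation of Lemma 3.7. The topmost frame of $\rho$ is $\mathrm{fr}(v)$, so its topmost letter is $a$ exactly when $v\in T_a$. By (1), an operation $d\neq r$ is applicable exactly when $\mathrm{fr}(v)\cdot d=\mathrm{fr}(vd)$ is defined. The operation $r$ is applicable exactly when $k\ge1$, that is, when $\mathrm{next}(v,r)$ is defined. The frame at that node is then $\mathrm{fr}(u_{k-1})$, which is defined.

3\. The word $\mathrm{next}(u,d)$ always ends with $d$. Hence both sides imply that $\rho'=\sigma\delta'$ for some return $\delta'$, and we may assume this. Let $k+1\ge2$ be the width of $\sigma$, and let $\tau$ be the longest prefix of $\sigma$ of width $k$.

By (1), a transition changes the width by at most one, and only calls increase it. So all runs strictly between $\tau$ and $\rho'$ have width above $k$, and the transition that follows $\tau$ is a call. Thus $\tau\curvearrowright\rho'$, and the left-hand side holds exactly when $\rho=\tau$.

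By Lemma 3.7(2) applied to $\sigma$, the part of $\mathrm{ad}(\sigma)$ before its last call is $\mathrm{ad}(\tau)$. Hence $\mathrm{ad}(\rho')=\mathrm{ad}(\tau)r$. By item 1, distinct prefixes of $\rho'$ have distinct addresses. So the right-hand side also holds exactly when $\rho=\tau$. ∎

## 4. Model checking chain logic

Different runs may have the same address. We therefore represent a run by the addresses of all its prefixes, labelled with transitions.

### 4.1. Codes of runs

A *marking* is a tuple $X=(X_\delta)_{\delta\in\Delta}$ of pairwise disjoint subsets of $D^+$. Its *domain* is $\mathrm{dom}(X)=\{\varepsilon\}\cup\bigcup_\delta X_\delta$. The *state of $X$ at $v$* is $q_0$ if $v=\varepsilon$, and the target state of $\delta$ if $v\in X_\delta$. We write $X|v$ for the marking that keeps only the nodes $u\preceq v$.

**Definition 4.1.** The *code* of a finite or infinite run $\pi$ is the tuple $X$ with
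$$X_\delta=\{\mathrm{ad}(\rho\delta)\mid\rho\delta\text{ is a finite prefix of }\pi\}.$$

By Lemma 3.8(1) the code is a marking, and reading its labels in the order $\prec$ gives back $\pi$. Hence distinct runs have distinct codes, and $\pi$ is finite exactly when $\mathrm{dom}(X)$ is. The codes of the finite prefixes of $\pi$ are the markings $X|v$ with $v\in\mathrm{dom}(X)$.

**Lemma 4.2.** *A marking $X$ is the code of a run if and only if the following hold.*

- *(a) Each node of $\mathrm{dom}(X)$ has finitely many $\prec$-predecessors in $\mathrm{dom}(X)$.*
- *(b) Whenever $v\prec v'$ are consecutive in $\mathrm{dom}(X)$ and $v'\in X_{(q,a,q',d)}$, the state of $X$ at $v$ is $q$, $v\in T_a$, $v'=\mathrm{next}(v,d)$, and $v'\in\bigcup_bT_b$.*

*Proof.* A code satisfies (a) and (b) by items 1 and 2 of Lemma 3.8.

Conversely, by (a) the whole domain can be listed as a finite or infinite sequence $\varepsilon=v_0\prec v_1\prec\cdots$. For $i\ge1$ let $\delta_i$ be the label of $v_i$. We claim that $\delta_1\dots\delta_i$ is a run with address $v_i$. This is clear for $i=0$. Suppose that it holds for $i$ and that $v_{i+1}$ exists. The state of $\delta_1\dots\delta_i$ is the state of $X$ at $v_i$. By (b) and Lemma 3.8(2), $\delta_1\dots\delta_{i+1}$ is a run, and its address is $\mathrm{next}(v_i,\mathrm{op}(\delta_{i+1}))=v_{i+1}$. Hence $X$ is the code of the run $\delta_1\delta_2\cdots$. ∎

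The order $\prec$ and the relations $v'=\mathrm{next}(v,d)$ are first-order definable in $\mathcal F$. Finiteness is MSO-definable: by König's lemma, a set $Z$ is infinite exactly when there is a nonempty set $W$ of prefixes of elements of $Z$ such that every node of $W$ has a child in $W$.

Lemma 4.2 therefore gives MSO formulas $\mathrm{Run}(X)$ and $\mathrm{Fin}(X)$, which say that $X$ codes a run and a finite run, respectively. If $X$ codes a finite run, its address is the $\prec$-greatest node of $\mathrm{dom}(X)$, which we call $\mathrm{last}(X)$. If moreover $X'$ codes a run, then
$$\mathrm{Pre}(X,X')\ :=\ \mathrm{last}(X)\in\mathrm{dom}(X')\ \wedge\ X=X'|\mathrm{last}(X)$$
says that the first run is a prefix of the second.

### 4.2. Formula transformation

We replace each node variable $x$ by a tuple $X^x$ of set variables. We replace each chain variable $Y$ by a tuple $X^Y$ and one more set variable $Z^Y$. If $X$ codes a run $\pi$ and $Z\subseteq D^*$, we say that $(X,Z)$ *represents* the chain
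$$\{\rho\mid\rho\text{ is a finite prefix of $\pi$ and }\mathrm{ad}(\rho)\in Z\}.$$

The translation $\varphi\mapsto\varphi^*$ commutes with Boolean connectives. The other cases are:
$$
\begin{aligned}
(x=y)^*&:=X^x=X^y\\
(x\le y)^*&:=\mathrm{Pre}(X^x,X^y)\\
(x\to_\delta y)^*&:=\mathrm{Pre}(X^x,X^y)\wedge|\mathrm{dom}(X^y)\setminus\mathrm{dom}(X^x)|=1\wedge\mathrm{last}(X^y)\in X^y_\delta\\
(x\curvearrowright y)^*&:=\mathrm{Pre}(X^x,X^y)\wedge\mathrm{last}(X^y)=\mathrm{last}(X^x)\,r\\
(x\approx_Ey)^*&:=\mathrm{dom}(X^x)=\mathrm{dom}(X^y)\wedge\textstyle\bigwedge_{(\delta,\delta')\notin E}X^x_\delta\cap X^y_{\delta'}=\emptyset\\
(x\in Y)^*&:=\mathrm{Pre}(X^x,X^Y)\wedge\mathrm{last}(X^x)\in Z^Y\\
(\exists x\,\varphi)^*&:=\exists X^x\,(\mathrm{Fin}(X^x)\wedge\varphi^*)\\
(\exists Y\varphi)^*&:=\exists X^Y\,\exists Z^Y\,(\mathrm{Run}(X^Y)\wedge\varphi^*).
\end{aligned}
$$

**Lemma 4.3.** *Let $\nu$ be a valuation of the free variables of $\varphi$ in $\mathcal N(\mathcal P)$. Let $\nu^*$ map each $X^x$ to the code of $\nu(x)$, and each $(X^Y,Z^Y)$ to any pair that represents $\nu(Y)$. Then*
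$$\mathcal N(\mathcal P),\nu\models\varphi\quad\text{iff}\quad\mathcal F,\nu^*\models\varphi^*.$$

*Proof.* We use induction on $\varphi$. The Boolean cases are immediate.

**Equality, prefix and transitions.** Codes determine runs, and $\mathrm{Pre}$ expresses the prefix order. The domain of a code has one node per prefix, and the last node carries the last transition.

**Jump edges.** This is Lemma 3.8(3).

**Observations.** Suppose that $\nu(x)\approx_E\nu(y)$. The two runs perform the same sequence of operations, so prefixes of equal length have equal addresses. The codes thus have the same domain, and their labels are related by $E$ at each node. Conversely, suppose that the domains coincide. Then the runs have the same length, and their $i$-th transitions label the same node. The second conjunct says that these transitions are related by $E$.

**Membership.** This is the definition of the chain represented by a pair.

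**Node quantifiers.** The tuples that satisfy $\mathrm{Fin}$ are exactly the codes of nodes of $\mathcal N(\mathcal P)$.

**Chain quantifiers.** Every pair $(X,Z)$ with $\mathrm{Run}(X)$ represents a chain. Conversely, the elements of a chain $C$ are prefixes of one finite or infinite run $\pi$. Let $X$ be the code of $\pi$, and let $Z=\{\mathrm{ad}(\rho)\mid\rho\in C\}$. Distinct prefixes of $\pi$ have distinct addresses, so $(X,Z)$ represents $C$. ∎

### 4.3. Proof of Theorem 2.5

Given $\mathcal P$ and a sentence $\varphi$, we compute $\varphi^*$ in polynomial time. By Lemma 4.3, $\mathcal N(\mathcal P)\models\varphi$ if and only if $\mathcal F\models\varphi^*$. Proposition 3.4 decides the latter within the stated bound. ∎

**Remark 4.4.** Kartzow also asks whether nested pushdown trees of order $n$ can be interpreted in collapsible pushdown graphs of order $n$ [Kar13, Section 3]. For link-free $\mathcal P$, the tree $\mathcal F$ is generated by a pushdown system of order $n-1$, so it is a pushdown graph of order $n$ up to $\varepsilon$-contraction [CW03]. Our translation interprets $\mathcal N(\mathcal P)$ in $\mathcal F$ by tuples of finite sets. For this kind of interpretation the answer is thus positive, even without collapse. We make no claim about first-order interpretations.

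## 5. The complexity of first-order model checking

At order 1, model checking FO is in 2-ExpSpace [Kar13]. No elementary bound holds at any higher order.

**Theorem 5.1.** *For every $n\ge2$, model checking FO and model checking CL are Tower-complete, both for link-free systems of order $n$ and for systems of order $n$ with local links.*

By Theorem 2.5 it suffices to prove hardness for FO and link-free systems. We reduce from the theory $\Omega$ of finite typed sets [Sta79]. Let $U_0=\{0,1\}$, and let $U_{i+1}$ be the powerset of $U_i$. A variable $x^i$ of $\Omega$ ranges over $U_i$. Formulas are built with Boolean connectives and quantifiers from the atoms $0\in y^1$, $1\in y^1$ and $x^i\in y^{i+1}$. Deciding the truth of sentences of $\Omega$ is Tower-hard, by the generic reductions from Turing machines in [Mai92, Vor04].

Fix $n\geq 2$ and a sentence $\Phi$ of $\Omega$ whose types are at most $k$.

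### Model transformation

Let $\Gamma=\{0,1,\#_1,\dots,\#_{k+1}\}$. The letters $0$ and $1$ have *level* 0, and $\#_i$ has level $i$. The level of a nonempty word is that of its last letter.

Let $w$ have level $i\ge1$. A *member* of $w$ is a word $w'$ of level $i-1$ such that $w=w'u\,\#_i$, where all letters of $u$ have level below $i$. Each word $w$ of level $i$ has a *value* in $U_i$. It is the last letter of $w$ if $i=0$, and the set of values of the members of $w$ otherwise.

**Lemma 5.2.** *For $i\le k$, every $S\in U_i$ is the value of a word of level $i$.*

*Proof.* Let $\widehat S=S$ if $i=0$. For $i\geq1$ and $S=\{S_1,\dots,S_m\}$, let $\widehat S=\widehat S_1\cdots\widehat S_m\#_i$. All letters of $\widehat S$ except the last have level below $i$.

We show by induction on $i$ that $z\widehat S$ has value $S$ whenever $z$ is empty or has level at least $i$. This is clear for $i=0$. For $i\ge1$, the assumption on $z$ ensures that no prefix of $z$ is a member of $z\widehat S$. The members are therefore the words $z\widehat S_1\cdots\widehat S_j$ for $1\le j\le m$. The part before $\widehat S_j$ is empty or has level at least $i-1$, so the $j$-th member has value $S_j$. ∎

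The system $\mathcal P_k$ has the initial state $\mathit{init}$, a state $\mathit{stop}$, and states $p_i,s_i$ for $1\le i\le k+1$. Its transitions are:

- (T1) $(\mathit{init},a,\mathit{init},\mathrm{push}^b)$ for $a\in\Gamma_\bot$ and $b\in\Gamma$;
- (T2) $(\mathit{init},\#_i,p_i,\mathrm{push}_n)$, and also $(s_{i+1},\#_i,p_i,\mathrm{push}_n)$ if $i\le k$;
- (T3) $(p_i,\#_i,s_i,\mathrm{pop}_1)$;
- (T4) $(s_i,a,s_i,\mathrm{pop}_1)$ for $a\in\Gamma$ of level below $i$;
- (T5) $e_a=(s_i,a,\mathit{stop},\mathrm{pop}_n)$ for $a\in\Gamma$ of level $i-1$.

The *word* of a node is the content of its topmost 1-stack above $\bot$. For $0\le i\le k$, an *$i$-node* is a node with state $s_{i+1}$ whose word has level $i$. Its value is that of its word.

Every $S\in U_i$ is the value of some $i$-node: push $\widehat S\,\#_{i+1}$ with (T1), then apply (T2) and (T3).

### Formula transformation

Let $N^a(x):=\exists y\;x\to_{e_a}y$, and let $N_i(x)$ be the disjunction of the $N^a(x)$ over the letters $a$ of level $i$. A run with state $s_{i+1}$ contains a call and no return, so its width is at least 2. Hence $N^a$ defines the $i$-nodes with topmost letter $a$, and $N_i$ defines the $i$-nodes. Next, let
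$$M(z,x):=\exists y\,\Big(x\curvearrowright y\wedge\bigvee_a z\to_{e_a}y\Big).$$

**Lemma 5.3.** *Let $x$ be an $i$-node with $i\ge1$. The nodes $z$ satisfying $M(z,x)$ are $(i-1)$-nodes, and their words are exactly the members of the word of $x$.*

*Proof.* Suppose that $x\curvearrowright y$. Every return leads to $\mathit{stop}$, which has no outgoing transition. So the last transition from $x$ to $y$ is the only return among them. As $x$ and $y$ have the same width, the first transition is the only call, and it leads to $p_i$.

The transitions from $x$ to $y$ are therefore (T2), then (T3), then some number of (T4), and finally (T5) from $s_i$. The predecessor of $y$ is thus an $(i-1)$-node whose word is a member of the word of $x$. Conversely, each member is reached by such a sequence, and each such sequence gives a jump edge. ∎

We define
$$
\begin{aligned}
\mathrm{Eq}_0(x,y):={}&N^1(x)\Leftrightarrow N^1(y),\\
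\mathrm{Eq}_{i+1}(x,y):={}&\forall x'\,\big(M(x',x)\Rightarrow\exists y'\,(M(y',y)\wedge\mathrm{Eq}_i(x',y'))\big)\\
&\wedge\ \forall y'\,\big(M(y',y)\Rightarrow\exists x'\,(M(x',x)\wedge\mathrm{Eq}_i(x',y'))\big).
\end{aligned}
$$
By Lemma 5.3 and induction on $i$, two $i$-nodes satisfy $\mathrm{Eq}_i$ exactly when they have the same value.

Let $\Phi'$ be obtained from $\Phi$ as follows:

- each quantifier on a variable $x^i$ is relativised to $N_i(x)$;
- each atom $x^i\in y^{i+1}$ becomes $\exists z\,(M(z,y)\wedge\mathrm{Eq}_i(z,x))$;
- each atom $a\in y^1$, with $a\in\{0,1\}$, becomes $\exists z\,(M(z,y)\wedge N^a(z))$.

The value map sends the $i$-nodes onto $U_i$. A translated atom holds of some nodes exactly when the original atom holds of their values. By induction on formulas, $\Phi$ is true if and only if $\mathcal N(\mathcal P_k)\models\Phi'$. Both $\mathcal P_k$ and $\Phi'$ can be computed in time polynomial in $|\Phi|$ and $2^k$. The reduction is therefore elementary, which proves Theorem 5.1. ∎

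## 6. Undecidable extensions

Theorem 2.5 excludes links of order $n$, and it only has jump edges for operations of order $n$. We show that neither restriction can be dropped.

Write $\rho\curvearrowright_1\rho'$ if $\rho'=\rho\,\delta\,\sigma\,\delta'$, where $\delta$ pushes a letter and $\delta'$ is a $\mathrm{pop}_1$ that removes this occurrence of the letter or a copy of it.

**Theorem 6.1.** *Let $n\ge2$.*

1. *There is a system $\mathcal P$ of order $n$, using links of order $n$, such that $\mathcal N(\mathcal P)$ has an undecidable FO theory.*
2. *There is a link-free system $\mathcal P'$ of order $n$ such that $\mathcal N(\mathcal P')$, expanded with $\curvearrowright_1$, has an undecidable FO theory.*

We use Trakhtenbrot's theorem: it is undecidable whether a first-order sentence with equality and one binary relation has a finite nonempty model [Tra50]. We treat the first item and then adapt the proof to the second.

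### Model transformation

Let $\Gamma=\{a\}$. The system has states $m,m_1,m_2,s,s',\mathit{stop}$, of which $m$ is initial. Its transitions are listed below. A star stands for two transitions, one on $a$ and one on $\bot$, and in formulas we take the union of their relations.
$$
\begin{array}{ll}
\mathit{new}_1=(m,*,m_1,\mathrm{push}_n)&\mathit{look}=(m,a,s,\mathrm{push}_n)\\
\mathit{new}_2=(m_1,*,m_2,\mathrm{push}_n)&\mathit{down}=(s,a,s,\mathrm{pop}_1)\\
\mathit{new}_3=(m_2,*,m,\mathrm{push}^{a,n})\quad&\mathit{back}=(s,a,m,\mathrm{pop}_n)\\
\mathit{col}=(s,a,s',\mathrm{collapse})&\mathit{out}=(s',*,\mathit{stop},\mathrm{pop}_n)
\end{array}
$$

A finite run with state $m$ is called a *main* run. It is a concatenation of *creations* $\mathit{new}_1\mathit{new}_2\mathit{new}_3$ and *inspections* $\mathit{look}\;\mathit{down}^j\,\mathit{back}$. An inspection leaves the stack as it found it.

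Let $\rho$ be a main run with $p$ creations, and let $b_i(\rho)$ be its prefix that ends just before the $i$-th creation. An induction on the number of creations and inspections shows that:

- $b_i(\rho)$ has width $2i-1$, and all longer prefixes of $\rho$ have width at least $2i$;
- $\rho$ has width $2p+1$, and its topmost 1-stack is $\bot a_1\dots a_p$, where $a_i$ is the letter $a$ with the link $(n,2i)$.

For $1\le i\le p$, let $\rho[i]=\rho\;\mathit{look}\;\mathit{down}^{p-i}$. This run has $a_i$ on top of its stack. The runs of this form are exactly those to which $\mathit{back}$ can be applied, and $\rho\curvearrowright\rho[i]\,\mathit{back}$.

### Formula transformation

The following formula recovers the moment at which the topmost letter was created:
$$\mathrm{Name}(z,b):=\exists z'\,\exists y\,(z\to_{\mathit{col}}z'\wedge z'\to_{\mathit{out}}y\wedge b\curvearrowright y).$$

**Lemma 6.2.** *$\mathrm{Name}(\rho[i],b)$ holds if and only if $b=b_i(\rho)$.*

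*Proof.* From $\rho[i]$, the transition $\mathit{col}$ leads to width $2i$. Then $\mathit{out}$ leads to a node $y$ of width $2i-1$. The run $b_i(\rho)$ has this same width and is followed by a call. All runs strictly between $b_i(\rho)$ and $y$ have width at least $2i$. Hence $b_i(\rho)\curvearrowright y$, and $y$ has no other incoming jump edge. ∎

Let
$$\mathrm{In}(x,b):=\exists y\,\exists z\,(x\curvearrowright y\wedge z\to_{\mathit{back}}y\wedge\mathrm{Name}(z,b)).$$
If $z\to_{\mathit{back}}y$, then $z=\rho[i]$ for some main run $\rho$ and some $i$, and $\rho$ is the only source of a jump edge to $y$. By Lemma 6.2, $\mathrm{In}(x,b)$ therefore holds exactly when $x$ is a main run and $b$ is one of the $b_i(x)$. Now put
$$
\begin{aligned}
V(x,b):={}&\mathrm{In}(x,b)\wedge\neg\exists z\;z\to_{\mathit{back}}b,\\
R(x,b,b'):={}&\exists c,y,z,z'\,\big(\mathrm{In}(x,c)\wedge z\to_{\mathit{back}}y\wedge y\curvearrowright c\wedge z'\to_{\mathit{back}}c\\
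&\qquad\qquad\quad\wedge\mathrm{Name}(z,b)\wedge\mathrm{Name}(z',b')\big).
\end{aligned}
$$
The formula $R(x,b,b')$ says that some creation in $x$ comes immediately after two inspections, which stop at the letters named $b$ and $b'$ in this order. For each node $x$, let $G_x$ be the directed graph whose vertices are the $b$ satisfying $V(x,b)$, with edges given by $R(x,\cdot,\cdot)$. This graph is finite.

**Lemma 6.3.** *Every finite nonempty directed graph $G$ is isomorphic to some $G_x$.*

*Proof.* Let the vertices of $G$ be $1,\dots,p$. The run $x$ begins with $p$ creations. Then, for each edge $(i,j)$, it performs an inspection that stops at $a_i$, an inspection that stops at $a_j$, and a creation.

The runs $b_1(x),\dots,b_p(x)$ do not end with $\mathit{back}$, whereas all later $b_i(x)$ do. So the former are the vertices of $G_x$. The creations that follow two inspections are those added for the edges of $G$. By Lemma 6.2, the one added for $(i,j)$ contributes exactly the edge $(b_i(x),b_j(x))$. ∎

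*Proof of Theorem 6.1.* Given a sentence $\psi$ about graphs, let $\psi'(x)$ be obtained by relativising its quantifiers to $V(x,\cdot)$ and replacing its edge relation with $R(x,\cdot,\cdot)$. By Lemma 6.3 and the finiteness of the graphs $G_x$, the sentence $\psi$ has a finite nonempty model if and only if
$$\mathcal N(\mathcal P)\models\exists x\,\big(\exists b\,V(x,b)\wedge\psi'(x)\big).$$
This proves the first item.

For the second item, remove $\mathit{col}$ and $\mathit{out}$, and let a creation be the single transition $(m,*,m,\mathrm{push}^a)$ in place of the three transitions $\mathit{new}_i$. The resulting system $\mathcal P'$ is link-free. Let $a_i$ be the letter pushed by the $i$-th creation, and redefine
$$\mathrm{Name}(z,b):=\exists y\,(z\to_{\mathit{down}}y\wedge b\curvearrowright_1y).$$
From $\rho[i]$, the transition $\mathit{down}$ removes a copy of $a_i$, so Lemma 6.2 holds by the definition of $\curvearrowright_1$. The rest of the argument uses only that lemma and the form of inspections, which has not changed. ∎

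## 7. Conclusion

First-order model checking is decidable on the whole hierarchy of nested pushdown trees, and it is Tower-complete from order 2 on. Chain quantifiers, reachability, observers who see the stack operations and links of lower order can all be added within this bound. Adding links of the top order, or jump edges for order 1, makes the problem undecidable.

Two questions remain. Our lower bound uses a system that depends on the formula, and we do not know whether a single link-free system can have a nonelementary FO theory. Also, a call in these systems passes only a control state back to its caller, which is why the return direction acts as the identity on frames. Procedures that return functions do not have this property, and we leave their nested trees open.
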